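\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\He}{H^{s}_{\varepsilon}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Concentration for fractional magnetic equations]{A short proof of existence and concentration for fractional Schr\"odinger equations in $\R^{N}$ with magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ambrosio's theorem on the existence, concentration and decay of semiclassical solutions to subcritical fractional magnetic Schr\"odinger equations near a local minimum of the potential. The solution is obtained by minimizing a convex cost over the potentials of a linear problem. No minimax theorem, concentration-compactness argument or limiting ground state is needed.
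\end{abstract}

\maketitle

\section{introduction}

\noindent
This paper is about complex-valued solutions of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u\quad\mbox{ in }\R^{N}
\end{equation}
for small $\e>0$. Here $0<s<1$, $N\geq 3$, and $A:\R^{N}\to\R^{N}$ is continuous. The operator
$$
(-\Delta)^{s}_{A}u(x)=2\,\mathrm{P.V.}\int_{\R^{N}}\frac{u(x)-e^{\imath A(\frac{x+y}{2})\cdot(x-y)}u(y)}{|x-y|^{N+2s}}\,dy
$$
is the fractional magnetic Laplacian of \cite{DS,I}, which we always understand through its quadratic form.

For the classical Schr\"odinger equation, del Pino and Felmer \cite{DF} found solutions concentrating at a local minimum of $V$ by penalizing the nonlinearity away from the minimum. Their method was carried over to the magnetic Laplacian by Alves, Figueiredo and Furtado \cite{AFF}, and to the fractional Laplacian by Alves and Miyagaki \cite{AM}. Equation \eqref{P} was studied by Ambrosio and d'Avenia \cite{AD} under a global condition on $V$, and then by Ambrosio \cite{A1} under the local conditions of \cite{DF}. These ask that $V$ be continuous and that
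\begin{compactenum}[$(V_1)$]
\item $V_{1}:=\inf_{\R^{N}}V>0$;
\item $V_{0}:=\inf_{\Lambda}V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda\subset\R^{N}$.
\end{compactenum}
The function $f$ is continuous and vanishes on $(-\infty,0]$. With $F(t)=\int_{0}^{t}f$ and $2^{*}_{s}=2N/(N-2s)$, the hypotheses on it are:
\begin{compactenum}[$(f_1)$]
\item $f(t)\to0$ as $t\to0$;
\item $f(t)=o(t^{\frac{q-2}{2}})$ as $t\to\infty$, for some $q\in(2,2^{*}_{s})$;
\item $0<\frac{\theta}{2}F(t)\leq tf(t)$ for all $t>0$, for some $\theta>2$;
\item $f$ is nondecreasing on $(0,\infty)$.
\end{compactenum}
Our purpose is a short proof of the following result, which is \cite[Theorem 1.1]{A1}.

\begin{thm}\label{thm1}
Under $(V_1)$-$(V_2)$ and $(f_1)$-$(f_4)$, there are $\e_{0},C>0$ and nontrivial weak solutions $u_{\e}$ of \eqref{P}, $0<\e<\e_{0}$, such that, for any choice of global maximum points $\eta_{\e}$ of $|u_{\e}|$,
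$$
\lim_{\e\to0}V(\eta_{\e})=V_{0}
\qquad\mbox{and}\qquad
|u_{\e}(x)|\leq\frac{C\e^{N+2s}}{\e^{N+2s}+|x-\eta_{\e}|^{N+2s}}\quad\mbox{ in }\R^{N}.
$$
\end{thm}

Since weak solutions are defined almost everywhere, we call $\eta$ a global maximum point of $|u|$ if the essential supremum of $|u|$ on every neighborhood of $\eta$ equals $\|u\|_{L^{\infty}(\R^{N})}$. For continuous functions this is the usual notion, and the proof shows that such points exist. We also note that \cite{A1} assumes $A$ to be H\"older continuous and carries out the proof in the case $V_{1}=V_{0}$. We need neither restriction.

The proof in \cite{A1} solves a penalized equation by the mountain pass theorem, after checking the Palais--Smale condition through nonlocal tail estimates. It locates the solution using a decaying ground state of the limit equation, Lions' vanishing lemma, and the compactness of minimizing sequences for the limit problem. It then returns to \eqref{P} by Moser iteration and a regularized Kato inequality, and gets the decay from a barrier. The later paper \cite{A2} isolates a general Kato inequality and adds a multiplicity result, within the same penalization and critical point scheme.

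We take as unknown the potential $W=f(|u|^{2})$ rather than $u$. Let $\Phi$ be the Legendre transform of $F$. After rescaling, we minimize the cost $\int\Phi(W)$ among the potentials $W\geq0$ which are at most $V_{1}/2$ outside the well and for which the linear operator with potential $V-W$ fails to be positive definite. The proof then has three parts.
\begin{compactenum}[(1)]
\item A minimizer exists by weak lower semicontinuity. It yields a solution because no smaller multiple of it can be admissible.
\item Averaging over the translates of a cut-off function gives one ball on which the linear operator almost fails to be positive. By a dilation, this ball carries almost all of the cost and lies where $V$ is close to $V_{0}$. Thus a single inequality excludes vanishing, splitting and concentration at the wrong place.
\item The modulus $|u|$ is dominated by the convolution of a Bessel kernel with $(W-V_{1}/2)^{+}|u|$. This gives the $L^{\infty}$ bound and shows that $(W-V_{1}/2)^{+}$ vanishes outside a ball of fixed radius. Hence the constraint on $W$ is inactive, and $u$ decays like the kernel.
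\end{compactenum}
Beyond textbook analysis, we quote only the basic properties of $H^{s}(\R^{N})$ and the size of the Bessel kernel.

The ingredients have the following sources. The ceiling on $W$ is the dual form of the penalization in \cite{DF}. The duality between optimal potentials and nonlinear ground states goes back to Keller \cite{Ke} and Lieb and Thirring \cite{LT}; see also \cite{BGRV,CFL} and, for magnetic operators, \cite{DELL}. The averaging over translates is due to Lieb \cite{L}, and we combine it with a localization formula of the type in \cite{LY}. The test function in Lemma \ref{dom} comes from the theory of semigroup domination \cite{O}. Comparison with a Bessel potential is used in \cite{AM,A1,FQT}. What is new, to our knowledge, is the use of the constrained dual problem to prove semiclassical concentration.

Section 2 fixes the notation and states the quoted facts. Section 3 contains the proof of Theorem \ref{thm1}.

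\section{preliminaries and functional setup}

\noindent
We write $\|\cdot\|_{r}$ for the norm of $L^{r}(\R^{N})$, $r'$ for the conjugate exponent, and $X^{c}=\R^{N}\setminus X$. Integrals with no domain indicated are over the whole space. Throughout,
$$
b:=\frac{V_{1}}{2},\qquad p:=\frac{q}{q-2},\qquad\mbox{so that}\quad p>\frac{N}{2s}\quad\mbox{and}\quad p'=\frac q2<\frac{N}{N-2s}.
$$
The letter $C$ denotes positive constants that depend only on $N,s,V,\Lambda$ and $f$. By $(V_2)$, the value $V_{0}$ is attained in $\Lambda$. After a translation we may assume that $0\in\Lambda$ and $V(0)=V_{0}$.

Let $d\mu=|x-y|^{-N-2s}dx\,dy$. For real functions we put
$$
[v,w]=\iint(v(x)-v(y))(w(x)-w(y))\,d\mu,\qquad[v]^{2}=[v,v],
$$
and $H^{s}=\{v\in L^{2}(\R^{N},\R):[v]<\infty\}$. We use two standard facts.

\smallskip
\noindent{\it Sobolev embeddings} (see \cite{DPV}). The space $C^{\infty}_{c}$ is dense in $H^{s}$, the embedding $H^{s}(B)\subset L^{q}(B)$ is compact for every ball $B$, and $\|v\|_{2^{*}_{s}}\leq C[v]$ on $H^{s}$. By H\"older's inequality,
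\begin{equation}\label{GN}
\|v\|_{q}\leq C[v]^{\gamma}\|v\|_{2}^{1-\gamma},\qquad\gamma:=\frac{N}{2sp}\in(0,1).
\end{equation}

\noindent{\it The Bessel kernel} (see \cite[Section 3]{FQT}). The fundamental solution $\K$ of $(-\Delta)^{s}+b$ satisfies
\begin{equation}\label{K}
0\leq\K(x)\leq C\min\{|x|^{2s-N},|x|^{-N-2s}\},\quad\mbox{hence}\quad\K\in L^{\sigma}\ \mbox{ for }1\leq\sigma<\tfrac{N}{N-2s}.
\end{equation}
For real $k\in L^{q'}\subset H^{-s}$, the function $h=\K*k$ belongs to $H^{s}$ and
\begin{equation}\label{Keq}
[h,\zeta]+b\int h\zeta=\int k\zeta\quad\mbox{ for all }\zeta\in H^{s}.
\end{equation}

We turn to the magnetic setting. Put $A_{\e}(x)=A(\e x)$, $V_{\e}(x)=V(\e x)$ and $\Lambda_{\e}=\Lambda/\e$. The function $u(\cdot/\e)$ solves \eqref{P} exactly when
\begin{equation}\label{R}
(-\Delta)^{s}_{A_{\e}}u+V_{\e}u=f(|u|^{2})u\quad\mbox{ in }\R^{N}.
\end{equation}
Set
$$
D_{\e}u(x,y)=u(x)-e^{\imath A_{\e}(\frac{x+y}{2})\cdot(x-y)}u(y),\qquad
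\langle u,v\rangle_{\e}=\Re\iint D_{\e}u\,\overline{D_{\e}v}\,d\mu+\Re\int V_{\e}u\bar v,
$$
and let $\He$ be the real Hilbert space of all $u\in L^{2}(\R^{N},\CC)$ with $\|u\|_{\e}^{2}:=\langle u,u\rangle_{\e}<\infty$. A weak solution of \eqref{R} is a $u\in\He$ such that $\langle u,\psi\rangle_{\e}=\Re\int f(|u|^{2})u\bar\psi$ for all $\psi\in\He$.

The triangle inequality gives $\big||u(x)|-|u(y)|\big|\leq|D_{\e}u(x,y)|$, and so the diamagnetic inequality of \cite{DS}:
\begin{equation}\label{DI}
[|u|]^{2}+\int V_{\e}|u|^{2}\leq\|u\|_{\e}^{2}.
\end{equation}
In particular $\|u\|_{q}\leq C\|u\|_{\e}$. For $x,y$ in a ball $B$ we also have
$$
|u(x)-u(y)|\leq|D_{\e}u(x,y)|+\sup_{B}|A_{\e}|\,|x-y|\,|u(y)|.
$$
Hence $\He$ maps continuously into $H^{s}(B,\CC)$, and compactly into $L^{q}(B,\CC)$.

Finally we define the cost. By $(f_3)$, $F(t)\geq F(1)t^{\theta/2}$ for $t\geq1$. Therefore $f(t)\to\infty$ as $t\to\infty$, and
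$$
\Phi(w):=\sup_{t\geq0}\,\big(wt-F(t)\big),\qquad w\geq0,
$$
is finite. It is continuous, convex and nondecreasing, and $\Phi(0)=0$.

\begin{lem}\label{Phi}
For all $t,w\geq0$:
\begin{compactenum}[$(i)$]
\item $\Phi(f(t))=tf(t)-F(t)\geq(1-\frac{2}{\theta})\,tf(t)$;
\item the function $w\mapsto\Phi(w)-wt$ is minimized on $[0,\infty)$ at $f(t)$, and on $[0,b]$ at $\min\{f(t),b\}$;
\item $\big((w-\frac b2)^{+}\big)^{p}\leq C\Phi(w)$.
\end{compactenum}
\end{lem}

\begin{proof}
By $(f_4)$, $\tau\mapsto f(t)\tau-F(\tau)$ is maximal at $\tau=t$. With $(f_3)$ this gives $(i)$. The function in $(ii)$ is convex and at least $-F(t)$, with equality at $w=f(t)$. It is therefore nonincreasing on $[0,f(t)]$, and $(ii)$ follows. By $(f_1)$-$(f_2)$, $F(t)\leq\frac b2t+Ct^{p'}$. Inserting this in the definition of $\Phi$ and maximizing in $t$ gives $(iii)$.
\end{proof}

The \emph{cost} of a measurable function $W\geq0$ is $E(W):=\int\Phi(W)$. By $(iii)$ and H\"older's inequality,
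\begin{equation}\label{form}
\int W|u|^{2}\leq\frac b2\|u\|_{2}^{2}+CE(W)^{1/p}\|u\|_{q}^{2}.
\end{equation}

\section{subcritical magnetic problem}

\noindent
Let $W\geq0$ have finite cost and let $u\in\He\setminus\{0\}$. We call the pair $(W,u)$ \emph{admissible} if
\begin{equation}\label{adm}
W\leq b\ \mbox{ in }\Lambda_{\e}^{c}\qquad\mbox{and}\qquad\|u\|_{\e}^{2}\leq\int W|u|^{2}.
\end{equation}
We shall compare the two numbers
\begin{align*}
m_{\e}&=\inf\big\{E(W):\ (W,u)\mbox{ is admissible for some }u\big\},\\
m_{0}&=\inf\Big\{E(W):\ W\geq0,\ \ [\varphi]^{2}+V_{0}\|\varphi\|_{2}^{2}<\int W\varphi^{2}\mbox{ for some }\varphi\in H^{s}\Big\}.
\end{align*}
A large multiple of the indicator function of a ball shows that $m_{0}<\infty$. We begin with a lower bound for the cost when $V_{0}$ is replaced by another constant.

\begin{lem}\label{dil}
Let $\lambda\geq b$, let $W\geq0$ have finite cost, and let $\varphi\in H^{s}$ satisfy $\|\varphi\|_{2}=1$ and $[\varphi]^{2}+\lambda\leq\int W\varphi^{2}$. Then $E(W)\geq1/C$ and, with $T=[\varphi]^{2}$,
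\begin{equation}\label{low}
E(W)\geq m_{0}+\frac{Nm_{0}}{2sT}\,(\lambda-V_{0}).
\end{equation}
If $E(W)\leq m_{0}+1$, then also $1/C\leq T\leq C$.
\end{lem}

\begin{proof}
By \eqref{form} and \eqref{GN}, $T+\frac b2\leq CE(W)^{1/p}T^{\gamma}$. As $0<\gamma<1$, the first and last assertions follow.

Let $\nu=1+(\lambda-V_{0})/T$. If $\nu\leq0$, the right side of \eqref{low} is nonpositive. Otherwise take $\tau>0$ with $\tau^{-2s}<\nu$, that is, $\tau^{-2s}T+V_{0}<T+\lambda$. Then $W(\cdot/\tau)$ and $\varphi(\cdot/\tau)$ satisfy the inequality in the definition of $m_{0}$, so $m_{0}\leq\tau^{N}E(W)$. Letting $\tau^{-2s}\uparrow\nu$ we get
$$
E(W)\geq m_{0}\,\nu^{\frac{N}{2s}}\geq m_{0}\Big(1+\frac{N}{2s}(\nu-1)\Big),
$$
which is \eqref{low}.
\end{proof}

In particular $m_{0}>0$. Taking $\varphi=|u|/\|u\|_{2}$ and using \eqref{DI}, we see that $m_{\e}>0$ as well.

\begin{lem}\label{up}
$\limsup_{\e\to0}m_{\e}\leq m_{0}$.
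\end{lem}

\begin{proof}
Take $W$ of finite cost and $\varphi$ as in the definition of $m_{0}$. By \eqref{form} and density we may assume that $\varphi\in C^{\infty}_{c}$. Let $u=e^{\imath A(0)\cdot x}\varphi$. Then
$$
|D_{\e}u(x,y)|=\big|\varphi(x)-e^{\imath(A_{\e}(\frac{x+y}{2})-A(0))\cdot(x-y)}\varphi(y)\big|\to|\varphi(x)-\varphi(y)|\quad\mbox{ as }\e\to0.
$$
Since $A$ is locally bounded and $\varphi$ has compact support, there is $L$ such that, for all $\e\leq1$,
$$
|D_{\e}u(x,y)|\leq|\varphi(x)-\varphi(y)|+L|\varphi(y)|\min\{1,|x-y|\}\in L^{2}(d\mu).
$$
By dominated convergence, $\|u\|_{\e}^{2}\to[\varphi]^{2}+V_{0}\|\varphi\|_{2}^{2}<\int W|u|^{2}$. For small $\e$ we have $\supp\varphi\subset\Lambda_{\e}$, so $(W1_{\Lambda_{\e}},u)$ is admissible and $m_{\e}\leq E(W)$.
\end{proof}

From now on $\e$ is so small that $m_{\e}\leq m_{0}+1$. Let $g_{\e}(x,t)=f(t)$ for $x\in\Lambda_{\e}$, and $g_{\e}(x,t)=\min\{f(t),b\}$ otherwise. The next lemma shows that minimizing the cost solves the penalized equation.

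\begin{lem}\label{ex}
There is $v_{\e}\in\He\setminus\{0\}$ such that $W_{\e}:=g_{\e}(\cdot,|v_{\e}|^{2})$ has cost $m_{\e}$ and
\begin{equation}\label{Pe}
\langle v_{\e},\psi\rangle_{\e}=\Re\int W_{\e}v_{\e}\bar\psi\quad\mbox{ for all }\psi\in\He.
\end{equation}
Moreover $\|v_{\e}\|_{\e}\leq C$.
\end{lem}

\begin{proof}
An admissible pair has $W\leq V_{\e}/2$ in $\Lambda_{\e}^{c}$, and therefore
\begin{equation}\label{in}
\|u\|_{\e}^{2}\leq2\int_{\Lambda_{\e}}W|u|^{2}.
\end{equation}

We first show that $m_{\e}$ is attained. Take admissible pairs $(W_{n},u_{n})$ with $E(W_{n})\to m_{\e}$ and $\|u_{n}\|_{\e}=1$. By Lemma \ref{Phi}$(iii)$ and the compact embedding, along a subsequence
$$
W_{n}\rightharpoonup W\mbox{ in }L^{p}_{loc},\qquad u_{n}\rightharpoonup u\mbox{ in }\He,\qquad|u_{n}|^{2}\to|u|^{2}\mbox{ in }L^{p'}_{loc}.
$$
Then $W\geq0$, $W\leq b$ in $\Lambda_{\e}^{c}$, and $E(W)\leq m_{\e}$ because $\Phi$ is convex and nonnegative. Also $\int_{X}W_{n}|u_{n}|^{2}\to\int_{X}W|u|^{2}$ for every bounded measurable set $X$, so \eqref{in} shows that $u\neq0$. If $B\supset\Lambda_{\e}$ is a ball, then $W_{n}\leq V_{\e}$ in $B^{c}$, and \eqref{adm} gives
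$$
\iint|D_{\e}u_{n}|^{2}d\mu+\int_{B}V_{\e}|u_{n}|^{2}\leq\int_{B}W_{n}|u_{n}|^{2}.
$$
Letting $n\to\infty$ and then $B\uparrow\R^{N}$, we find that $(W,u)$ is admissible.

Next we replace $W$ by a potential of the required form. The function $\tau\mapsto\int g_{\e}(x,\tau^{2}|u|^{2})|u|^{2}$ is continuous on $[0,\infty)$ by dominated convergence, and vanishes at $0$. It tends to $\infty$ with $\tau$, because $u\not\equiv0$ in $\Lambda_{\e}$. So it equals $\|u\|_{\e}^{2}$ for some $\tau>0$. Put $v_{\e}=\tau u$ and $W_{\e}=g_{\e}(\cdot,|v_{\e}|^{2})$. Then
$$
\int W_{\e}|v_{\e}|^{2}=\|v_{\e}\|_{\e}^{2}\leq\int W|v_{\e}|^{2}<\infty.
$$
By Lemma \ref{Phi}$(ii)$, $\Phi(W_{\e})-W_{\e}|v_{\e}|^{2}\leq\Phi(W)-W|v_{\e}|^{2}$ almost everywhere. Integrating gives $E(W_{\e})\leq E(W)$. Hence $(W_{\e},v_{\e})$ is admissible and $E(W_{\e})=m_{\e}$.

Consider now the quadratic form $Q(\psi)=\|\psi\|_{\e}^{2}-\int W_{\e}|\psi|^{2}$ on $\He$. If $Q(\psi)<0$ for some $\psi$, then $(tW_{\e},\psi)$ is admissible for some $t\in(0,1)$. By convexity $m_{\e}\leq E(tW_{\e})\leq tm_{\e}$, which contradicts $m_{\e}>0$. Thus $Q\geq0=Q(v_{\e})$, and the first variation of $Q$ at $v_{\e}$ gives \eqref{Pe}.

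Finally, \eqref{in} and Lemma \ref{Phi}$(i)$ yield $\|v_{\e}\|_{\e}^{2}\leq\frac{2\theta}{\theta-2}m_{\e}$.
\end{proof}

We fix one such $v_{\e}$ for each $\e$. The following lemma is the whole concentration analysis.

\begin{lem}\label{conc}
For every $\delta>0$ there is $R>0$ with the following property. For all small $\e$ there is a ball $B_{R}(z_{\e})$ which meets $\Lambda_{\e}$ and satisfies
$$
\int_{B_{R}(z_{\e})^{c}}\Phi(W_{\e})+|V(\e z_{\e})-V_{0}|\leq\delta.
$$
\end{lem}

\begin{proof}
Let $\kappa\in(0,b)$. By dilating a bump function, choose a real $\chi\in C^{\infty}_{c}$ with $\|\chi\|_{2}=1$ and $[\chi]^{2}=\kappa$, and take $R$ with $\supp\chi\subset B_{R}(0)$. Put $w=|v_{\e}|$ and $\varphi_{z}=\chi(\cdot-z)w\in H^{s}$. Expanding the squares, we have
$$
\int(\varphi_{z}(x)-\varphi_{z}(y))^{2}dz=(w(x)-w(y))^{2}+w(x)w(y)\int(\chi(x-z)-\chi(y-z))^{2}dz.
$$
We integrate with respect to $d\mu$ and use $2w(x)w(y)\leq w(x)^{2}+w(y)^{2}$. This gives $\int[\varphi_{z}]^{2}dz\leq[w]^{2}+\kappa\|w\|_{2}^{2}$. Since $\int\varphi_{z}(x)^{2}dz=w(x)^{2}$, it follows from \eqref{DI} and \eqref{Pe} that
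$$
\int\Big([\varphi_{z}]^{2}+\int(V_{\e}-\kappa-W_{\e})\varphi_{z}^{2}\,dx\Big)dz\leq[w]^{2}+\int(V_{\e}-W_{\e})w^{2}\leq0.
$$
The set of $z$ with $\varphi_{z}\neq0$ has positive measure, so it contains a point $z=z_{\e}$ with
$$
[\varphi_{z}]^{2}+\int(V_{\e}-\kappa-W_{\e})\varphi_{z}^{2}\leq0.
$$
The ball $B=B_{R}(z)$ meets $\Lambda_{\e}$, because $V_{\e}-\kappa-W_{\e}\geq b-\kappa>0$ in $\Lambda_{\e}^{c}$.

We apply Lemma \ref{dil} to $W_{\e}1_{B}$, $\varphi_{z}/\|\varphi_{z}\|_{2}$ and $\lambda=\inf_{B}V_{\e}-\kappa\geq b$. Since $E(W_{\e})=m_{\e}$, we obtain
\begin{equation}\label{key}
\int_{B^{c}}\Phi(W_{\e})+\frac{Nm_{0}}{2sT}\,(\lambda-V_{0})\leq m_{\e}-m_{0},\qquad\frac1C\leq T\leq C.
\end{equation}
Now let $\e\to0$ with $\kappa$ fixed. The ball $\e B$ has radius $\e R$ and meets the bounded set $\Lambda$. By the uniform continuity of $V$ on bounded sets, $\lambda=V(\e z)-\kappa+o(1)$ and $V(\e z)\geq V_{0}-o(1)$. Hence $\lambda-V_{0}=|V(\e z)-V_{0}|-\kappa+o(1)$. From \eqref{key} and Lemma \ref{up} we conclude that
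$$
\int_{B^{c}}\Phi(W_{\e})+|V(\e z)-V_{0}|\leq C\kappa+o(1).
$$
As $C$ does not depend on $\kappa$, it suffices to choose $\kappa<\delta/C$.
\end{proof}

To pass to pointwise bounds, set $P_{\e}=(W_{\e}-b)^{+}$. By Lemma \ref{Phi}$(iii)$,
\begin{equation}\label{Pp}
P_{\e}^{p}\leq C\Phi(W_{\e}),\qquad\mbox{and so}\qquad\|P_{\e}\|_{p}\leq C.
\end{equation}

\begin{lem}\label{dom}
We have $|v_{\e}|\leq\K*(P_{\e}|v_{\e}|)$ almost everywhere, and $\|v_{\e}\|_{\infty}\leq M$ with $M$ independent of $\e$.
\end{lem}

\begin{proof}
Write $v=v_{\e}$ and $w=|v|$. Since $\frac1p+\frac1q=\frac1{q'}$, we have $P_{\e}w\in L^{q'}$, so $0\leq h:=\K*(P_{\e}w)\in H^{s}$. We must show that $\zeta:=(w-h)^{+}$ vanishes.

For $\xi\in\CC$ and $r\geq0$ let $S(\xi,r)=(1-r/|\xi|)^{+}\xi$, with $S(0,r)=0$. This is $\xi$ minus its projection onto the closed disc of radius $r$. So $S$ is $2$-Lipschitz in $\xi$, is $1$-Lipschitz in $r$, and commutes with rotations of $\xi$. The function $\psi=S(v,h)$ therefore satisfies
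$$
|\psi|=\zeta\leq w,\qquad|D_{\e}\psi(x,y)|\leq2|D_{\e}v(x,y)|+|h(x)-h(y)|,
$$
and belongs to $\He$. Writing $\psi=\beta v$ with $0\leq\beta\leq1$, we have $\zeta=\beta w$ and
\begin{align*}
\Re\big(D_{\e}v\,\overline{D_{\e}\psi}\big)(x,y)&\geq\beta(x)w(x)^{2}+\beta(y)w(y)^{2}-(\beta(x)+\beta(y))w(x)w(y)\\
&=(w(x)-w(y))(\zeta(x)-\zeta(y)).
\end{align*}
We insert $\psi$ in \eqref{Pe}. Using $V_{\e}-W_{\e}\geq b-P_{\e}$ and then \eqref{Keq}, we get
$$
[w,\zeta]+b\int w\zeta\leq\int P_{\e}w\zeta=[h,\zeta]+b\int h\zeta.
$$
Thus $[\zeta]^{2}+b\|\zeta\|_{2}^{2}\leq[w-h,\zeta]+b\int(w-h)\zeta\leq0$, and $\zeta=0$.

For the second assertion, fix an integer $n$ so large that $\frac1\sigma:=\frac1{p'}-\frac1{nq}>\frac{N-2s}{N}$. Then $\K\in L^{\sigma}$ by \eqref{K}. Let $\frac1{r_{j}}=\frac1q(1-\frac jn)$ for $0\leq j\leq n$. The first assertion and the inequalities of Young and H\"older give
$$
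\|w\|_{r_{j+1}}\leq\|\K\|_{\sigma}\|P_{\e}\|_{p}\|w\|_{r_{j}},\qquad0\leq j<n.
$$
Hence $\|w\|_{\infty}\leq(\|\K\|_{\sigma}\|P_{\e}\|_{p})^{n}\|w\|_{q}$, which is bounded by \eqref{Pp} and Lemma \ref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $a>0$ with $f(a^{2})\leq b$. Then $P_{\e}=0$ wherever $|v_{\e}|\leq a$. Since $v_{\e}\neq0$, Lemma \ref{dom} shows that $P_{\e}\neq0$, so
\begin{equation}\label{big}
\|v_{\e}\|_{\infty}>a.
\end{equation}
Given $\delta>0$, take $R$ and $z_{\e}$ from Lemma \ref{conc}, and let $r>0$. We split the convolution in Lemma \ref{dom} into the integrals over $B_{R}(z_{\e})^{c}$ and $B_{R}(z_{\e})$. By \eqref{Pp}, for almost every $x$ with $|x-z_{\e}|>R+r$,
\begin{align*}
|v_{\e}(x)|&\leq M\|\K\|_{p'}\|P_{\e}\|_{L^{p}(B_{R}(z_{\e})^{c})}+M\|\K\|_{L^{p'}(B_{r}(0)^{c})}\|P_{\e}\|_{p}\\
&\leq C\delta^{1/p}+C\|\K\|_{L^{p'}(B_{r}(0)^{c})}.
\end{align*}
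Fix $r$ and $\delta_{0}>0$ such that the last line is at most $a$ for $\delta\leq\delta_{0}$, and such that $V_{0}+2\delta_{0}<\min_{\partial\Lambda}V$.

Let $\delta\leq\delta_{0}$, and let $X_{\e}$ be the closed ball with center $z_{\e}$ and radius $\rho=R+r$. This radius depends on $\delta$ but not on $\e$. The estimate above, Lemma \ref{conc} and the uniform continuity of $V$ on bounded sets show that, for all small $\e$,
\begin{equation}\label{final}
|v_{\e}|\leq a\ \mbox{ a.e. in }X_{\e}^{c},\qquad|V-V_{0}|\leq2\delta\ \mbox{ in }\e X_{\e}.
\end{equation}
All three conclusions follow from \eqref{final}.

\smallskip
\noindent{\it Existence.} Take $\delta=\delta_{0}$, and let $\e_{0}$ be such that \eqref{final} holds for $\e<\e_{0}$. The ball $\e X_{\e}$ meets $\Lambda$, and by \eqref{final} it misses $\partial\Lambda$. Being connected, it lies in $\Lambda$. Hence $f(|v_{\e}|^{2})\leq b$ in $\Lambda_{\e}^{c}$, and $W_{\e}=f(|v_{\e}|^{2})$ almost everywhere. By \eqref{Pe}, $v_{\e}$ solves \eqref{R}, so $u_{\e}=v_{\e}(\cdot/\e)$ is a nontrivial solution of \eqref{P}.

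\smallskip
\noindent{\it Concentration.} By \eqref{big}, \eqref{final} and the compactness of $X_{\e}$, the function $|u_{\e}|$ has global maximum points, and each such point $\eta_{\e}$ lies in $\e X_{\e}$. Thus $\limsup_{\e\to0}|V(\eta_{\e})-V_{0}|\leq2\delta$. This holds for every $\delta\leq\delta_{0}$, and $u_{\e}$ does not depend on $\delta$. Therefore $V(\eta_{\e})\to V_{0}$.

\smallskip
\noindent{\it Decay.} Take $\delta=\delta_{0}$ again, so that $\rho$ is fixed, and put $y_{\e}=\eta_{\e}/\e\in X_{\e}$. The function $P_{\e}|v_{\e}|$ is bounded by $Mf(M^{2})$ and vanishes outside $X_{\e}$. By Lemma \ref{dom},
$$
|v_{\e}(x)|\leq Mf(M^{2})\int_{B_{2\rho}(y_{\e})}\K(x-y)\,dy\leq\frac{C}{1+|x-y_{\e}|^{N+2s}}.
$$
Here we used $\K\in L^{1}$ when $|x-y_{\e}|\leq4\rho$, and the pointwise bound in \eqref{K} otherwise. The estimate holds at every Lebesgue point of $v_{\e}$, hence everywhere if we set $v_{\e}=0$ at the remaining points. Replacing $x$ by $x/\e$ completes the proof.
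\end{proof}

\begin{remark}
Subcriticality enters through the strict inequality $p>N/(2s)$, which gives the compact embedding, $\gamma<1$ and $\K\in L^{p'}$. The critical and supercritical variants of \eqref{P}, which are the subject of separate theorems in \cite{A1}, are not considered here.
\end{remark}

\end{document}
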